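\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the random Dvoretzky theorem in $\ell_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the estimates of Paouris, Valettas and Zinn for the dimension of random
$(1+\eps)$-spherical sections of the $\ell_p^n$-ball, for all $1\le p\le\infty$ and with the improved
dependence on $p$ due to Fresen. Morrey's inequality on the sphere takes the place of chaining, and the
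Poincar\'e inequality for squares of Gaussian variables takes the place of Talagrand's $L_1$--$L_2$ bound.
We prove both inequalities. We also recover the accompanying concentration estimate for the $\ell_p$ norm.
\end{abstract}

\section{Introduction}

By Dvoretzky's theorem \cite{Dvo}, a symmetric convex body of high dimension has nearly round central
sections, and Milman \cite{Mil} showed that they can be found at random. Call a subspace $E$ of
$(\R^n,\|\cdot\|)$ {\it $(1+\eps)$-spherical} if
\[
\max_{x\in E\cap S^{n-1}}\|x\|<(1+\eps)\min_{x\in E\cap S^{n-1}}\|x\|.
\]
Let $X$ be a standard Gaussian vector in $\R^n$ and let $b$ be the Lipschitz constant of the norm. Milman's
theorem, with the dependence on $\eps$ obtained by Gordon \cite{Gor} and Schechtman \cite{Sch1}, says that a
Haar distributed subspace of dimension $k\le c\eps^2(\E\|X\|/b)^2$ is $(1+\eps)$-spherical with high
probability.\footnote{The letters $C,c,C_1,c_1,\dots$ denote positive absolute constants, and $C,c$ may
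change between occurrences. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for
$A\lesssim B\lesssim A$. The dimension $n$ is always larger than a suitable absolute constant.}

Particular norms can do much better. For $\ell_\infty^n$ the factor $\eps^2$ becomes
$\eps/\log\frac1\eps$, and this order is exact, by results of Schechtman \cite{Sch2} and Tikhomirov
\cite{Tik}. Paouris, Valettas and Zinn \cite{PVZ} treated the whole scale $\ell_p^n$. Later, Lytova and
Tikhomirov \cite{LT} located a transition near $p=2\log n$, Fresen \cite{Fr} simplified the proof and
improved the dependence on $p$, and Pellegrino and Teixeira \cite{PT} computed the limiting distortion for
fixed $p>2$ and $k$ proportional to $n^{2/p}$. For the existential problem, where the subspace may be chosen
freely, see Klartag and Moshe \cite{KM}.

This note gives short proofs of the two theorems of \cite{PVZ}. The first is a concentration inequality; the
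case of fixed $p$ goes back to Naor \cite{Naor}. In both statements the ranges of $p$ overlap, and every line
that applies may be used.

\begin{theorem}\label{thm:conc}
There is an absolute constant $c_0>0$ such that for all $0<\eps<1$,
\begin{equation}\label{eq:conc}
P\left(\big|\|X\|_p-\E\|X\|_p\big|>\eps\,\E\|X\|_p\right)\le Ce^{-c\beta},
\end{equation}
where
\[
\beta=\begin{cases}
\eps^2n, & 1\le p\le2,\\
\min\{p^22^{-p}\eps^2n,\ p(\eps n)^{2/p}\}, & 2<p\le c_0\log n,\\
\eps pn^{2/p}, & 4\le p\le\log n,\\
\eps\log n, & 4\le p\le\infty.
\end{cases}
\]
If $1\le p\le c_0\log n$, the probability in \eqref{eq:conc} is also at most $C/(1+p^22^{-p}\eps^2n)$ for
every $\eps>0$.
\end{theorem}

The main theorem concerns random sections.

\begin{theorem}\label{thm:main}
There is an absolute constant $K\ge2$ with the following property. Let $0<\eps<1$ and let
\begin{itemize}
\item[\rm i.] $d=\eps^2n$, if $1\le p\le2$;
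\item[\rm ii.] $d=\min\{K^{-p}\eps^2n,\ p(\eps n)^{2/p}\}$, if $2<p\le\log n$;
\item[\rm iii.] $d=\eps\log n/\log\frac2\eps$, if $4\le p\le\infty$.
\end{itemize}
For $1\le k\le cd$, a Haar distributed $k$-dimensional subspace of $\ell_p^n$ is $(1+\eps)$-spherical with
probability at least $1-Ce^{-cd}$.
\end{theorem}

Part (ii) is in the form found by Fresen \cite[Corollary 4]{Fr}. It implies all four estimates of
\cite[Theorem 1.2(ii)]{PVZ}, as we check in Corollary \ref{cor:pvz}. The statements printed in \cite{PVZ}
need three small corrections, which are built into the theorems above and explained in Section 5.

The argument of \cite{PVZ} uses the logarithmic Sobolev inequality, small ball estimates and negative moments
of norms, the inequalities of Harris and Pisier, Talagrand's $L_1$--$L_2$ bound, and chaining. The simplest
earlier proof we know is Fresen's. For $p\lesssim\log n$ it applies Schechtman's uniform deviation theorem
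\cite{Sch1}, which rests on Gaussian concentration and chaining, to a Lipschitz extension of a restriction
of $\|\cdot\|_p^p$. For larger $p$ it uses simultaneous estimates for all the order statistics of $X$. Our
proof of Theorem \ref{thm:main} uses none of these tools. It rests on two observations.

\begin{itemize}
\item The oscillation of a function on $S^{k-1}$ is at most $4\pi$ times the $L_{2k}$ norm of its gradient.
By Fubini's theorem, a uniform estimate over a random subspace therefore reduces to a Gaussian moment at a
single point.
\item For $p\ge4$, the square $\|X\|_p^2$ is a $1$-Lipschitz function of the squared coordinates of $X$, and
these satisfy a Poincar\'e inequality.
\end{itemize}

The ingredients have precedents. The first inequality is Morrey's, and bounding a random function by an
integral of its increments is a classical device; see \cite{GRR}. The independence of a rotating Gaussian
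vector and its velocity is the idea of the Maurey--Pisier argument \cite{Pis}. Working with $\|\cdot\|_p^p$
and controlling its gradient by the $\ell_{2p-2}$ norm is taken from Paouris and Valettas \cite{PV} and from
\cite{Fr}. The closest precedent for the second observation is due to Tanguy \cite{Tan}, who used the
Poincar\'e inequality of the exponential measure to bound $\Var\|X\|_p$ and the upper tail of the Gaussian
maximum. Squaring the norm gives both tails at once, for every $p\ge4$.

Section 2 contains the notation and the two functional inequalities. Theorem \ref{thm:conc} is proved in
Section 3 and Theorem \ref{thm:main} in Section 4. The proof of the main theorem needs nothing from Section 3
except Proposition \ref{prop:large}. Section 5 contains some remarks.

\section{Notation and background material}

We write $X=(g_1,\dots,g_n)$, and $g$ denotes a standard Gaussian variable. For $2\le k\le n$, let $G$ be an
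$n\times k$ matrix with independent standard Gaussian entries. It is almost surely injective, its range is
Haar distributed, and it maps orthonormal vectors to independent copies of $X$. Let $m_p$ be the median of
$\|X\|_p$ and set
\[
\Delta_p=\max_{\theta\in S^{k-1}}\left|\frac{\|G\theta\|_p}{m_p}-1\right|.
\]
The uniform probability measure on $S^{k-1}$ is $\mu$, the spherical gradient is $\nabla_S$, and
$\osc f=\max f-\min f$.

We quote three textbook facts. The third is used only for Theorem \ref{thm:conc}.
\begin{itemize}
\item For $0<\eta<1$, the sphere $S^{k-1}$ has an $\eta$-net with at most $(3/\eta)^k$ points
\cite[Lemma 2.6]{MS}.
\item A square integrable function $u$ of independent variables satisfies $\Var u\le\sum_i\E\Var_iu$, where
$\Var_i$ is the variance in the $i$-th variable alone \cite[Theorem 3.1]{BLM}.
\item (Bernstein) If $\xi_i$ are independent, $0\le\xi_i\le b$ and $\sum_i\E\xi_i^2\le v$, then
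$|\sum_i(\xi_i-\E\xi_i)|\le\sqrt{2vr}+br$ with probability at least $1-2e^{-r}$, for every $r>0$
\cite[Theorem 2.10]{BLM}.
\end{itemize}

\subsection{Gaussian moments and medians}

If $Z$ is standard Gaussian in $\R^l$, then $\E\|Z\|_2^{2j}=l(l+2)\cdots(l+2j-2)$. Taking
$j=\lceil r/2\rceil$ gives
\begin{equation}\label{eq:chi}
(\E\|Z\|_2^r)^{1/r}\le\sqrt{l+r},\qquad r>0.
\end{equation}
By Stirling's formula,
\begin{equation}\label{eq:sigma}
\sigma_p^p:=\E|g|^p\simeq(p/e)^{p/2},\qquad\text{so that}\qquad
\sigma_{2p}^{2p}\simeq2^p\sigma_p^{2p},\qquad 1\le p<\infty.
\end{equation}
Thus $\|X\|_p^p/(n\sigma_p^p)$ has mean $1$ and variance at most $C2^p/n$, which tends to $0$ uniformly for
$p\le\log n$. The inequalities of Markov and Chebyshev give
\begin{equation}\label{eq:med}
m_p^p\le2n\sigma_p^p\quad(1\le p<\infty),\qquad m_p^p\ge\tfrac12n\sigma_p^p\quad(1\le p\le\log n).
\end{equation}
Since $pn^{2/p}\ge2\log n$ and $\|x\|_p\ge\|x\|_\infty\ge e^{-1}\|x\|_{\log n}$, it follows that
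\begin{equation}\label{eq:med2}
m_p^2\gtrsim pn^{2/p}\quad(1\le p\le\log n),\qquad m_p^2\gtrsim\log n\quad(1\le p\le\infty).
\end{equation}

\subsection{Morrey's inequality and Gaussian matrices}

\begin{lemma}\label{lem:morrey}
If $k\ge2$, $r\ge2k$ and $f\in C^1(S^{k-1})$, then
\[
\osc f\le4\pi\left(\int\|\nabla_Sf\|_2^r\,d\mu\right)^{1/r}.
\]
\end{lemma}

\begin{proof}
Fix $a\in S^{k-1}$. A point with law $\mu$ can be written as $a\cos\alpha+V\sin\alpha$, where $V$ is uniform
on the unit sphere of $a^\perp$, and $\alpha\in[0,\pi]$ is independent of $V$ with density proportional to
$\sin^{k-2}\alpha$. For $0<t\le1$ put $U_t=a\cos t\alpha+V\sin t\alpha$. By concavity,
$\sin t\alpha\ge t\sin\alpha$. Hence the density of $t\alpha$ is at most $t^{-(k-1)}$ times that of $\alpha$,
and the law of $U_t$ is at most $t^{-(k-1)}\mu$. The path $t\mapsto U_t$ has speed at most $\pi$, so by
H\"older's inequality
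\[
\Big|f(a)-\int f\,d\mu\Big|\le\pi\int_0^1\E\|\nabla_Sf(U_t)\|_2\,dt
\le\pi\left(\int\|\nabla_Sf\|_2^r\,d\mu\right)^{1/r}\int_0^1t^{-(k-1)/r}\,dt .
\]
The last integral is at most $2$, and $a$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:matrix}
Let $F\in C^1(\R^n\setminus\{0\})$ and let $m$ be a median of $F(X)$. For $2\le k\le n$, $r\ge2k$ and $L>0$,
\[
P\Big(\max_{\theta\in S^{k-1}}|F(G\theta)-m|>84L\sqrt r\Big)
\le3e^{-r}+3P\Big(\max_{\theta\in S^{k-1}}\|\nabla F(G\theta)\|_2>L\Big).
\]
\end{proposition}

\begin{proof}
Put $f(\theta)=F(G\theta)$, and let $A$ be the event that $\|\nabla F(G\theta)\|_2\le L$ for all
$\theta\in S^{k-1}$. Fix $\theta$ and an orthonormal basis $u_1,\dots,u_{k-1}$ of $\theta^\perp$. The
coordinates of $\nabla_Sf(\theta)$ are $\langle\nabla F(G\theta),Gu_j\rangle$. Given $G\theta$, they are
independent centered Gaussian variables of variance $\|\nabla F(G\theta)\|_2^2$. So \eqref{eq:chi} yields
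\[
\E\big[{\bf 1}_A\|\nabla_Sf(\theta)\|_2^r\big]
\le\E\big[{\bf 1}_{\{\|\nabla F(G\theta)\|_2\le L\}}\|\nabla_Sf(\theta)\|_2^r\big]
\le\big(L\sqrt{3r/2}\big)^r .
\]
Integrating in $\theta$ and using Lemma \ref{lem:morrey}, we get
$\E[{\bf 1}_A(\osc f)^r]\le(4\pi L\sqrt{3r/2})^r$. Let $t=42L\sqrt r$. Since $4\pi e\sqrt{3/2}<42$,
Markov's inequality gives
\[
P(\osc f>t)\le e^{-r}+P(A^c).
\]
Finally, $f(e_1)$ and $f(e_2)$ are independent and have median $m$, so
\[
P(|f(e_1)-m|>t)\le2P(|f(e_1)-f(e_2)|>t)\le2P(\osc f>t).
\]
The assertion follows from $\max|f-m|\le\osc f+|f(e_1)-m|$.
\end{proof}

\begin{corollary}\label{cor:small}
If $1\le p\le2$, $2\le k\le n$ and $r\ge2k$, then $P\big(\Delta_p>C\sqrt{r/n}\big)\le3e^{-r}$.
\end{corollary}

\begin{proof}
For $p>1$ take $F=\|\cdot\|_p$ and its Lipschitz constant $L=n^{1/p-1/2}$, and recall from \eqref{eq:med2}
that $m_p\gtrsim n^{1/p}$. The case $p=1$ follows by Fatou's lemma, since $\Delta_p\to\Delta_1$ as
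$p\downarrow1$.
\end{proof}

\subsection{A Poincar\'e inequality for squares of Gaussian variables}

The next proof combines the integration by parts used for the exponential law in \cite{BL} with the iteration
of Gromov and Milman \cite{GM}.

\begin{lemma}\label{lem:squares}
Let $Y=(g_1^2,\dots,g_n^2)$, let $h:\R^n\to\R$ be $1$-Lipschitz for the Euclidean norm, and let $M$ be a
median of $h(Y)$. Then
\[
P(|h(Y)-M|>s)\le2^{1-s/6},\qquad s>0.
\]
\end{lemma}

\begin{proof}
The density of $g^2$ is $\rho(y)=(2\pi y)^{-1/2}e^{-y/2}$. As $y^{-1/2}$ decreases,
$P(g^2>y)\le2\rho(y)$. For Lipschitz $w$ on $[0,\infty)$ with $w(0)=0$ we therefore have
\[
\int w^2\rho=\int_0^\infty2w(y)w'(y)P(g^2>y)\,dy
\le4\Big(\int w^2\rho\Big)^{1/2}\Big(\int(w')^2\rho\Big)^{1/2}.
\]
Subtracting a constant, we obtain $\Var w(g^2)\le16\,\E\,w'(g^2)^2$ for all Lipschitz $w$. Applied in each
variable, this gives $\Var u(Y)\le16\,\E\|\nabla u(Y)\|_2^2$ for all Lipschitz $u$ on $\R^n$.

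For $t\ge M$ take $u=\min\{(h-t)_+,6\}$. Since $P(u(Y)>0)\le\frac12$, the Cauchy--Schwarz inequality gives
$(\E u(Y))^2\le\frac12\E u(Y)^2$. Also $\|\nabla u\|_2\le{\bf 1}_{\{t<h<t+6\}}$ almost everywhere. Hence
\[
18P(h(Y)\ge t+6)\le\tfrac12\E u(Y)^2\le\Var u(Y)\le16P(t<h(Y)<t+6),
\]
and so $P(h(Y)>t+6)\le\frac12P(h(Y)>t)$. Iterating from $t=M$ gives $P(h(Y)>M+s)\le2^{-s/6}$. The same
argument applies to $-h$.
\end{proof}

\section{Gaussian concentration of the $\ell_p$ norm}

In each range of $p$ we estimate the deviation of $W=\|X\|_p/a$ from $1$ for a convenient constant $a$, and
we pass to the mean at the end. Here and in Section 4 we use that $|w-1|\le|w^q-1|$ for $w\ge0$ and $q\ge1$.

\subsection{The case $1\le p\le2$}

Take $a=m_p$. Corollary \ref{cor:small} with $k=2$ gives, for all $\eps>0$,
\begin{equation}\label{eq:W1}
P(|W-1|>\eps)\le Ce^{-c\eps^2n},\qquad\text{and hence}\qquad\E(W-1)^2\lesssim1/n.
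\end{equation}

\subsection{The case $4\le p\le\infty$}

\begin{proposition}\label{prop:large}
For $4\le p\le\infty$ and $\eps>0$, the variable $W=\|X\|_p/m_p$ satisfies
\begin{equation}\label{eq:W2}
P(|W-1|>\eps)\le2^{1-\eps m_p^2/6},\qquad\text{and hence}\qquad\E(W-1)^2\lesssim m_p^{-4}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\|X\|_p^2=\|Y\|_{p/2}$, and $\|\cdot\|_{p/2}$ is $1$-Lipschitz because $p/2\ge2$. If $|W-1|>\eps$,
then $\big|\|X\|_p^2-m_p^2\big|>\eps m_p^2$. Apply Lemma \ref{lem:squares}.
\end{proof}

\subsection{The case $2<p\le c_0\log n$}

To get the exact factor $p^22^{-p}$ we truncate the summands of $\|X\|_p^p$, in the manner of Fuk and Nagaev
\cite{FN}. We take $c_0\le1/3$, so that $4^p\le\sqrt n$.

\begin{lemma}\label{lem:sum}
Let $2<p\le c_0\log n$ and $r\ge1$. With probability at least $1-3e^{-r}$,
\[
\big|\|X\|_p^p-n\sigma_p^p\big|\le C\sqrt{rn}\,\sigma_{2p}^p+(16r)^{p/2}.
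\]
\end{lemma}

\begin{proof}
Let $\tau=2\log\max\{n/r,1\}$ and write $|g_i|^p=\xi_i+\phi(\eta_i)$, where
\[
\xi_i=\min\{g_i^2,\tau\}^{p/2},\qquad\eta_i=(g_i^2-\tau)_+,\qquad\phi(s)=(\tau+s)^{p/2}-\tau^{p/2}.
\]
The bound $P(g^2>y)\le e^{-y/2}$ gives $P(\eta_i>s)\le(r/n)e^{-s/2}$ for $s\ge0$.

The inequality $x^p\le(p/e)^pe^x$ at $x=\tau/2$, together with \eqref{eq:sigma}, gives
$\xi_i\le\tau^{p/2}\lesssim\sqrt{n/r}\,\sigma_{2p}^p$; for $r\ge n$ this is trivial. By Bernstein's
inequality, $|\sum_i(\xi_i-\E\xi_i)|\le C\sqrt{rn}\,\sigma_{2p}^p$ with probability at least $1-2e^{-r}$. By
the Cauchy--Schwarz inequality,
\[
0\le n\sigma_p^p-\sum_i\E\xi_i\le n\,\E\big[|g|^p{\bf 1}_{\{g^2>\tau\}}\big]\le\sqrt{rn}\,\sigma_{2p}^p .
\]

The tail bound for $\eta_i$ gives $\E e^{\eta_i/4}\le1+r/n$, so
$P(\sum_i\eta_i>8r)\le e^{-2r}(1+r/n)^n\le e^{-r}$. The function $\phi$ is convex and vanishes at $0$, so it
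is superadditive. When $\sum_i\eta_i\le8r$ we thus have
\[
0\le\sum_i\phi(\eta_i)\le\phi(8r)\le(4\log n)^{p/2}+(16r)^{p/2}.
\]
Finally, $x^p\le(p/e)^pe^x$ at $x=\frac12\log n$ gives
$(4\log n)^p\le(8p/e)^p\sqrt n\lesssim4^p\sqrt n\,\sigma_{2p}^{2p}\le n\sigma_{2p}^{2p}$.
\end{proof}

Take $a=n^{1/p}\sigma_p$. By \eqref{eq:sigma}, the lemma says that
$|W^p-1|\le C2^{p/2}\sqrt{r/n}+(Cr/p)^{p/2}/n$ outside an event of probability at most $3e^{-r}$. This is
trivially true for $0<r<1$ as well. Therefore
\[
P(|W^p-1|>t)\le3\exp\big(-c\min\{2^{-p}t^2n,\ p(tn)^{2/p}\}\big),\qquad t>0.
\]
Suppose that $|W-1|>\eps$. If $W^p\ge\frac12$, the mean value theorem gives $|W^p-1|>p\eps/2$. Otherwise
$|W^p-1|>\frac12$ and $\eps<1$. For this second alternative note that
$2^{-p}n\gtrsim pn^{2/p}\ge p(\eps n)^{2/p}$; the first inequality is clear for $p\le4$, and for $p>4$ it
follows from $p2^p\le\sqrt n$. Using $t=p\eps/2$ and $t=\frac12$, we conclude that for all $\eps>0$,
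\begin{equation}\label{eq:W3}
P(|W-1|>\eps)\le6\exp\big(-c\min\{p^22^{-p}\eps^2n,\ p(\eps n)^{2/p}\}\big).
\end{equation}
The constant $c$ here does not depend on $c_0\le1/3$. Integrating against $2\eps\,d\eps$, and using
$\Gamma(p+1)\le p^p$, we find that for $c_0$ small enough
\begin{equation}\label{eq:W4}
\E(W-1)^2\lesssim\frac{2^p}{p^2n}+\frac{\Gamma(p+1)}{(cp)^pn^2}\lesssim\frac{2^p}{p^2n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
In each of the three cases let $s^2=\E(W-1)^2$. Then $|\E W-1|\le s\le\frac14$, since $n$ is large. The event
in \eqref{eq:conc} is $\{|W-\E W|>\eps\,\E W\}$. If $\eps\ge4s$, it implies $|W-1|>\eps/2$, and
\eqref{eq:conc} follows from \eqref{eq:W1}, from \eqref{eq:W3}, or from \eqref{eq:W2} and \eqref{eq:med2}.
If $\eps<4s$, the corresponding bound on $s$ shows that $\beta\lesssim1$, so \eqref{eq:conc} holds with a
large enough $C$. By Chebyshev's inequality the probability is also at most $\min\{1,2s^2/\eps^2\}$ for every
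$\eps>0$. With \eqref{eq:W1} and \eqref{eq:W4}, this gives the last assertion.
\end{proof}

\section{The dimension of random spherical sections of $\ell_p^n$}

It remains to bound $\Delta_p$ for $p>2$. For moderate $p$ we apply Proposition \ref{prop:matrix} twice: the
first application supplies the gradient bound for the second. For large $p$ we use a single net, as in
\cite{Mil}.

\begin{proposition}\label{prop:delta}
Let $2\le k\le n$.
\begin{itemize}
\item[\rm a.] If $2<p\le\log n$ and $r\ge2k$, then with probability at least $1-12e^{-r}$,
\[
\Delta_p\le K^{p/2}\left(\sqrt{\frac rn}+\frac1n\Big(\frac rp\Big)^{p/2}\right),
\]
where $K\ge2$ is an absolute constant.
\item[\rm b.] If $4\le p\le\infty$ and $0<\delta<1$, then $P(\Delta_p>\delta)\le2(9/\delta)^kn^{-c_1\delta}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $q=2p-2>2$ and $R=m_q+84\sqrt r$. The norm $\|\cdot\|_q$ is $1$-Lipschitz, so by Proposition
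\ref{prop:matrix} we have $\max_\theta\|G\theta\|_q\le R$ with probability at least $1-3e^{-r}$. The function
$F=\|\cdot\|_p^p$ satisfies $\|\nabla F(x)\|_2=p\|x\|_q^{p-1}$. Applying the proposition to $F$ with
$L=pR^{p-1}$, we get, with probability at least $1-12e^{-r}$,
\[
\Delta_p\le\max_\theta\left|\frac{\|G\theta\|_p^p}{m_p^p}-1\right|
\le\frac{84p\sqrt r\,R^{p-1}}{m_p^p}\le C^p\,\frac{\sqrt r\,m_q^{p-1}+r^{p/2}}{m_p^p}.
\]
By \eqref{eq:sigma} and \eqref{eq:med}, $m_q^{p-1}=(m_q^q)^{1/2}\lesssim\sqrt n\,p^{p/2}$ and
$m_p^p\gtrsim n(p/e)^{p/2}$. This proves (a).

(b) Let $\eta=\delta/3$ and take an $\eta$-net of $S^{k-1}$ with at most $(9/\delta)^k$ points. By
Proposition \ref{prop:large} and \eqref{eq:med2}, outside an event of the stated probability every point $u$
of the net satisfies $\big|\|Gu\|_p/m_p-1\big|\le\eta$. If $\|\theta-u\|_2\le\eta$, then
$\|G(\theta-u)\|_p\le\eta(1+\Delta_p)m_p$. Hence $\Delta_p\le\eta+\eta(1+\Delta_p)$, which gives
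$\Delta_p\le3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every line is spherical, so let $2\le k\le cd$, with $c\le1$ to be chosen. We have $d\le\eps^2n$, and in
particular $k\le n$. This is clear in cases (i) and (ii). In case (iii), $2\le d\le2\eps\log n$ implies
$d\le2\eps^2(\log n)^2\le\eps^2n$.

Put $\delta=\eps/8$. If $\Delta_p\le\delta$ and $\Delta_2\le\delta$, then on the range of $G$ the ratio
$\|x\|_p/\|x\|_2$ varies by a factor of at most $\big(\frac{1+\delta}{1-\delta}\big)^2<1+\eps$. So it
suffices to bound $P(\Delta_2>\delta)$ and $P(\Delta_p>\delta)$.

Let $r=c_2d$ with $c_2$ small, and take $c\le c_2/2$, so that $r\ge2k$. Corollary \ref{cor:small} gives
$P(\Delta_2>\delta)\le3e^{-r}$ in all cases, and $P(\Delta_p>\delta)\le3e^{-r}$ in case (i). In case (ii) the
bound in Proposition \ref{prop:delta}(a) is at most $\big(\sqrt{c_2}+(Kc_2)^{p/2}\big)\eps\le\delta$, so
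$P(\Delta_p>\delta)\le12e^{-r}$. In case (iii) we have $(9/\delta)^k\le(2/\eps)^{7k}\le n^{7c\eps}$. For
small $c$, Proposition \ref{prop:delta}(b) then gives
$P(\Delta_p>\delta)\le2n^{-c_1\eps/16}\le2e^{-c_1d/32}$.
\end{proof}

Parts (i) and (iii) contain the corresponding parts of \cite[Theorem 1.2]{PVZ}. The remaining part is the
following.

\begin{corollary}\label{cor:pvz}
Let $2<p\le c_0\log n$, with $c_0$ small enough, and let $\eps_*=(Kp)^{p/2}n^{-\frac{p-2}{2(p-1)}}$. The
conclusion of Theorem \ref{thm:main} holds with $d$ replaced by any of
\[
\begin{array}{ll}
(Kp)^{-p}\eps^2n, & \text{if }\ \eps\le\eps_*,\\[2pt]
p^{-1}(\eps n)^{2/p}, & \text{if }\ \eps>\eps_*,\\[2pt]
\eps pn^{2/p}/\log\frac2\eps, & \text{if }\ \eps>1/p,\\[2pt]
\log n/\log\frac2\eps, & \text{for all }\ 0<\eps<1.
\end{array}
\]
\end{corollary}

\begin{proof}
Choose $c_0$ so that $K^p\le n^{1/4}$. We compare each quantity with the number $d$ of part (ii). First,
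\[
d\ge\min\{(Kp)^{-p}\eps^2n,\ (Kp)^{-1}(\eps n)^{2/p}\},
\]
and the first term is the minimum exactly when $\eps\le\eps_*$. This gives the first two lines.

If $\eps>1/p$, then $d\gtrsim\min\{K^{-p}p^{-2}n,\ pn^{2/p}\}\gtrsim pn^{2/p}$. The last step is clear for
$p\le4$, and for $p>4$ it follows from $p^3K^p\lesssim\sqrt n$. This gives the third line.

If $\eps\ge n^{-1/4}$, then $d\ge\min\{n^{1/4},\,2\log(\eps n)\}\gtrsim\log n$. If $\eps<n^{-1/4}$, then
$\log n/\log\frac2\eps<4$, and with $c\le\frac12$ the fourth line concerns only $k=1$.
\end{proof}

\section{Further remarks}

\noindent{\bf 1. The statements in \cite{PVZ}.} Apart from the improvements in $p$, our formulation departs
from Theorems 1.1 and 1.2 of \cite{PVZ} in three places. In each, the printed statement cannot hold
literally.

\begin{itemize}
\item[(a)] We write $\log\frac2\eps$ for $\log\frac1\eps$. The two are equivalent for $\eps\le\frac12$, while
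as $\eps\to1$ the printed dimensions exceed $n$.

\item[(b)] For $p>c_0\log n$ the concentration exponent is printed as $\eps pn^{2/p}$. Letting $p\to\infty$
would make $\|X\|_\infty$ constant. The intended exponent is $\eps\log n$, which is how the theorem is
restated at the end of Section 4 of \cite{PVZ}.

\item[(c)] The exponent $\eps pn^{2/p}$ is printed for all $2<p\le c_0\log n$, but it is derived there only
for $p\ge4$. It fails for fixed $2<p<4$ and $\eps=n^{-1/2}$: the exponent then tends to infinity, whereas by
the central limit theorem the probability in \eqref{eq:conc} stays away from $0$. For $2<p<4$ and
$\eps\ge n^{2/p-1}$ it is valid, and follows from the second line of Theorem \ref{thm:conc}.
\end{itemize}

\noindent{\bf 2. General norms.} Apply Proposition \ref{prop:matrix} to any norm that is $C^1$ away from the
origin, with $L=b$ its Lipschitz constant and $m$ its Gaussian median. The proof of Theorem
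\ref{thm:main}(i) then gives random $(1+\eps)$-spherical subspaces of dimension $c\eps^2(m/b)^2$, and
approximation removes the smoothness assumption. So the dependence on $\eps$ found in \cite{Gor,Sch1} also
follows from Lemma \ref{lem:morrey}.

\medskip

\noindent{\bf 3. The role of the net.} A net is used only in Proposition \ref{prop:delta}(b), and it is the
source of the factor $\log\frac2\eps$ in Theorem \ref{thm:main}(iii). By \cite{Tik}, this factor cannot be
removed for $p=\infty$.

\end{document}
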